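\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{invariant}{Invariant}
\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ins}{\textsc{Insert}}
\newcommand{\Del}{\textsc{Delete}}
\newcommand{\Fit}{\textsc{Fit}}

\title{Adaptive Out-Orientations via Sliding Labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Christiansen, Holm, van der Hoog, Rotenberg and Schwiegelshohn: a fully dynamic graph of current arboricity $\alpha$ can be oriented with out-degree $O(\alpha)$ in deterministic worst-case update time $O(\log^3 n\log\alpha)$. The proof also gives their other two trade-offs, out-degree $(1+\eps)\alpha+2$ in time $O(\eps^{-6}\log^3 n\log\alpha)$ and out-degree $O(\alpha+\log n)$ in time $O(\log^2 n\log\alpha)$, as well as their densest subgraph result.

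The hard part of the known proofs is to control the drift of lazily updated degree estimates. We remove this part. A vertex of out-degree $d$ gives its out-edges distinct labels from the window $\{kd+1,\dots,(k+1)d\}$, for a parameter $k$. Every label then reveals $d$ up to a factor $1+1/k$, while a unit change in $d$ forces at most $k+1$ labels to change. One invariant, checked in four short cases, serves all three trade-offs.
\end{abstract}

\section{Introduction}

An orientation of a graph makes one endpoint responsible for each edge. If all out-degrees are small, every vertex can afford to scan the edges it is responsible for, and many dynamic graph algorithms are built on this. The best possible maximum out-degree is within one of the arboricity $\alpha$. As edges come and go, we would like to stay close to the \emph{current} value of $\alpha$ while spending little time on \emph{every} update.

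Christiansen, Holm, van der Hoog, Rotenberg and Schwiegelshohn~\cite{CHH22} achieved this in polylogarithmic time. Their algorithm prevents any vertex from pointing to a vertex of much smaller out-degree. A vertex has no time to report each change of its degree to all its out-neighbours, so it reports to a few at a time, in round-robin order. The analysis must then follow the true and the reported degrees at both ends of an edge through the history of updates. This is where most of the work lies, both in~\cite{CHH22} and in its later version~\cite{CCH24}.

\begin{question}
Can the same bounds be proved from an invariant of the current state alone, with no argument about how stale the stored information is?
\end{question}

\subsection{Our Contribution}

We show that they can, by giving a new proof of the following theorem. The \emph{recourse} is the number of edges reoriented in one update.

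\begin{theorem}\label{thm:main}
Let $G$ be an initially empty graph on $n$ vertices under edge insertions and deletions, let $\alpha$ be its current arboricity, and let $0<\eps\le1$. An explicit orientation of $G$ can be maintained deterministically with any one of the following worst-case guarantees:
\begin{enumerate}[noitemsep]
\item out-degree $O(\alpha)$, update time $O(\log^3 n\log\alpha)$ and recourse $O(\log^2 n\log\alpha)$;
\item out-degree at most $(1+\eps)\alpha+2$ and update time $O(\eps^{-6}\log^3 n\log\alpha)$;
\item out-degree $O(\alpha+\log n)$, update time $O(\log^2 n\log\alpha)$ and recourse $O(\log n\log\alpha)$.
\end{enumerate}
\end{theorem}

Parts 1 and 3 use no data structure beyond balanced search trees. Part 2 also uses standard dynamic trees (Fact~\ref{fact:trees}). No lemma of~\cite{CHH22} or~\cite{CCH24} is used.

\subparagraph{What becomes simpler.}
The fast algorithm of~\cite[Section 5]{CHH22} has perceived degrees, two round-robin schemes and geometric buckets. Its correctness rests on five lemmas that compare degrees at different times, and on a lower bound for the degrees of non-isolated vertices. Its two invariants then receive separate analyses. Here a single invariant replaces both, and the whole correctness proof is Lemma~\ref{lem:step}, which looks at one step of the algorithm. The invariant is also untouched by the rounding in part 2, so we can prove that part in full in a few paragraphs.

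\subparagraph{Recourse in part 2.}
The introduction of~\cite{CHH22} announces recourse a factor $\log n$ below the update time in all three cases. For part 2, the theorem proved there states no recourse bound, and its proof counts flips before rounding. We match that count, $O(\eps^{-4}\log^2 n\log\alpha)$. For the rounded orientation we claim only recourse $O(\eps^{-4}\log^3 n\log\alpha)$.

\subparagraph{Applications.}
Corollary~\ref{cor:density} recovers the $(1+\eps)$-approximate densest subgraph. The applications in~\cite{CHH22} to matching, colouring, forest decomposition and matrix--vector products use parts 1 and 3 as black boxes, so we do not repeat them.

\subsection{Related Work}

\paragraph{Out-orientations.}
The dynamic problem goes back to Brodal and Fagerberg~\cite{BF99}, whose bounds are amortized. Kopelowitz, Krauthgamer, Porat and Solomon~\cite{KKPS14} obtained worst-case bounds that grow polynomially with $\alpha$. Berglin and Brodal~\cite{BB20} gave a fast greedy algorithm, analysed in terms of an arboricity bound for the whole update sequence. Recent work reaches sublogarithmic update times in that setting~\cite{HW26,Iter26}.

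Sawlani and Wang~\cite{SW20} approximate the current density in polylogarithmic worst-case time, using round-robin reporting and one orientation for each guess of the density. The guesses were removed independently by~\cite{CHH22} and by Chekuri and Quanrud~\cite{CQ22}. The latter store with each arc periodically refreshed copies of the degrees of its endpoints, and maintain the density in worst-case time $O(\eps^{-6}\log^3 n\log\log n)$. The joint paper~\cite{CCH24} uses round-robin estimates for its worst-case bounds, as does the implementation study~\cite{GHR25}.

\paragraph{Ideas we reuse.}
The recursive flipping of a chain of edges and the ball-growing argument of Section~\ref{sec:struc} come from~\cite{KKPS14}. Edge duplication is from~\cite{SW20}, and the multiplicative balance condition is from~\cite{CHH22,CQ22}. Rounding by pushing weight around cycles until the undecided edges form a forest is due to Christiansen and Rotenberg~\cite{CR22}.

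Our contribution is the label invariant and its maintenance. Its closest relative is the \emph{spectrum validity} of~\cite{KKPS14}, which also gives different guarantees to different out-edges of a vertex, but leads to update times at least linear in the out-degree. A window that widens as it slides is familiar from spiral hashing~\cite{Mar79}.

\subsection{Preliminaries}

The graph $G=(V,E)$ is simple and has $n\ge2$ vertices. For nonempty $S\subseteq V$, let $E(S)$ be the set of edges inside $S$, and put
\[
\rho(S)=\frac{|E(S)|}{|S|},\qquad \rho=\max_S\rho(S),\qquad
\alpha=\max_{|S|\ge2}\left\lceil\frac{|E(S)|}{|S|-1}\right\rceil .
\]
Thus $\rho\le\alpha$, and $\rho\ge1/2$ if $G$ has an edge. One update changes $\rho$ by at most $1$. In time bounds, $\log\rho$ and $\log\alpha$ stand for $\log(\rho+2)$ and $\log(\alpha+2)$. Arithmetic on integers of size polynomial in $n/\eps$ takes constant time.

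We think of each edge as $b$ parallel copies, of which $x(u,v)$ point from $u$ to $v$. So the \emph{weights} $x(u,v)$ are nonnegative integers, and between updates $x(u,v)+x(v,u)$ equals $b$ on edges and $0$ on non-edges. We call $u\to v$ an \emph{arc} if $x(u,v)>0$. The \emph{degree} of $u$ is $d(u)=\sum_v x(u,v)$, and $\Delta=\max_u d(u)$. Note that at most $d(u)$ arcs leave $u$.

\section{Overview of Techniques}

We want $d(u)$ to be at most about $(1+2/k)\,d(v)$ on every arc $u\to v$. To enforce this we attach a number to the arc and compare that number with $d(v)$. The number should track $d(u)$, yet few of the numbers at $u$ should change when $d(u)$ does. Both needs are met by drawing the numbers, without repetition, from the \emph{window}
\[
W(d)=\{kd+1,\;kd+2,\;\dots,\;(k+1)d\},\qquad d=d(u).
\]
The window has $d$ elements, so there is room for all arcs leaving $u$. Its elements are within a factor $1+1/k$ of $kd$. Finally, consecutive windows nearly coincide: $W(d)$ has at most $k$ elements outside $W(d+1)$, and at most $k+1$ outside $W(d-1)$. For example, if $k=10$ then $W(100)=\{1001,\dots,1100\}$ and $W(101)=\{1011,\dots,1111\}$.

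\subsection{Parameterisation of the Algorithm}

Fix an accuracy $0<\gamma\le1/2$, and set
\[
r=\lceil\log_{1+\gamma}n\rceil,\qquad k=\lceil 2r/\gamma\rceil=\Theta(\gamma^{-2}\log n),\qquad 1\le b\le k.
\]
In particular $r\ge2$ and $k\ge8$. The three parts of Theorem~\ref{thm:main} will use $(\gamma,b)=(1/2,k)$, $(\eps/8,k)$ and $(1/2,1)$, respectively.

\begin{invariant}\label{inv}
Every arc $u\to v$ has an integer label $\ell(u,v)$, such that
\begin{enumerate}[(a),noitemsep]
\item the arcs leaving $u$ have distinct labels, all in $W(d(u))$, and
\item $\ell(u,v)\le(k+2)(d(v)+1)$.
\end{enumerate}
\end{invariant}

An arc has one label, whatever its weight. Reading (a) and (b) together gives the balance we want:
\begin{equation}\label{eq:balance}
k\,d(u)<(k+2)(d(v)+1)\qquad\text{for every arc }u\to v.
\end{equation}

\section{A Structural Theorem}\label{sec:struc}

We first show that \eqref{eq:balance} keeps all degrees small. Edges may have fewer than $b$ copies here, so that the bound also applies partway through an update.

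\begin{theorem}\label{thm:struc}
Suppose that \eqref{eq:balance} holds, and that $x(u,v)+x(v,u)$ is at most $b$ on edges of $G$ and $0$ elsewhere. Put $g=1+2\Delta/k$ and $T_i=\{v: d(v)\ge\Delta-ig\}$. Let $i\ge0$ be the least index with $|T_{i+1}|\le(1+\gamma)|T_i|$. Then $i<r$ and
\[
(1-\gamma)\Delta\le(1+\gamma)\,b\,\rho(T_{i+1})+r.
\]
\end{theorem}

\begin{proof}
The set $T_0$ is nonempty, so $i\ge r$ would give $|T_r|>(1+\gamma)^r\ge n$. Hence $i<r$. By \eqref{eq:balance}, every arc $u\to v$ has $d(v)>d(u)-2d(u)/k-1\ge d(u)-g$. So an arc whose tail is in $T_i$ has both ends in $T_{i+1}$, and
\[
(\Delta-rg)\,|T_i|\le\sum_{u\in T_i}d(u)\le b\,|E(T_{i+1})|\le(1+\gamma)\,b\,\rho(T_{i+1})\,|T_i|.
\]
Divide by $|T_i|$ and use $rg\le r+\gamma\Delta$.
\end{proof}

\begin{corollary}\label{cor:deg}
Under the same assumptions, $\Delta\le3b\rho+2r$. If $b=k$, then $\Delta\le(1+6\gamma)\,b\rho$.
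\end{corollary}

\begin{proof}
The first bound follows from $\gamma\le1/2$. For the second we may assume that $G$ has an edge. Then $r\le\gamma b/2\le\gamma b\rho$, so $\Delta\le\frac{1+2\gamma}{1-\gamma}\,b\rho\le(1+6\gamma)\,b\rho$.
\end{proof}

\section{A Simple Algorithm for Maintaining the Invariant}\label{sec:alg}

An arc loses its label when its weight drops to $0$, and a newly created arc has no label. Labels are assigned by one subroutine.

\begin{quote}
$\Fit(u)$: discard the labels outside $W(d(u))$ on arcs leaving $u$. Then give each unlabelled arc leaving $u$ an unused label in $W(d(u))$.
\end{quote}

There are always enough labels, since at most $d(u)=|W(d(u))|$ arcs leave $u$.

Call an arc $p\to q$ \emph{steep} if $(k+1)d(p)>(k+2)d(q)$. The procedures below add or remove one copy of the edge $\{u,v\}$. Before raising $d(u)$, \Ins{} looks for a steep arc among those whose labels would leave the window. Before lowering $d(u)$, \Del{} looks for an incoming arc that would violate (b). If such an arc exists, one copy of it is reversed, which keeps $d(u)$ as it was and passes the change on to the other endpoint.

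\begin{algorithm}[H]
\caption{$\Ins(u,v)$, which requires $d(u)\le d(v)$}
\begin{algorithmic}[1]
\If{some steep arc $u\to w$ has $\ell(u,w)\le k(d(u)+1)$}
  \State increment $x(u,v)$;\; decrement $x(u,w)$;\; $\Fit(u)$;\; $\Ins(w,u)$
\Else
  \State increment $x(u,v)$;\; $\Fit(u)$
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[H]
\caption{$\Del(u,v)$, which requires $x(u,v)>0$}
\begin{algorithmic}[1]
\If{some arc $w\to u$ has $\ell(w,u)>(k+2)d(u)$}
  \State decrement $x(u,v)$;\; increment $x(u,w)$;\; $\Fit(u)$;\; $\Del(w,u)$
\Else
  \State decrement $x(u,v)$;\; $\Fit(u)$
\EndIf
\end{algorithmic}
\end{algorithm}

To insert or delete an edge of $G$ we make $b$ \emph{top-level} calls to \Ins{} or \Del{}, each time ordering the two endpoints so that the requirement holds.

\begin{lemma}\label{lem:step}
Suppose that a call starts with Invariant~\ref{inv} and its own requirement satisfied. Then Invariant~\ref{inv} holds after its step $\Fit(u)$. If the call recurses, then no degree has changed, the arc found in line 1 was steep, and the requirement of the next call holds.
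\end{lemma}

\begin{proof}
Let $d$ be the value of $d(u)$ at the start. Only arcs leaving $u$ are altered, and $\Fit(u)$ restores (a). So we need only check (b) for arcs that receive a new label and, if $d(u)$ drops, for arcs entering $u$.

Call a vertex $z\ne u$ \emph{safe} if $(k+1)d\le(k+2)d(z)$. Every $z\neq u$ with $d(z)\ge d$ is safe. A new label on an arc from $u$ to a safe vertex $z$ satisfies (b), because it is at most $(k+1)(d+1)\le(k+2)(d(z)+1)$.

\emph{\Ins{} recurses.} The window stays put, so only $u\to v$ can receive a label, and $v$ is safe. The arc $u\to w$ was steep, so $d(w)<d(u)$ as the next call requires.

\emph{\Ins{} stops.} The window moves up to $W(d+1)$. New labels go only to $u\to v$ and to arcs whose old label was at most $k(d+1)$. None of the latter was steep, since the test failed. So all their heads are safe, as is $v$.

\emph{\Del{} recurses.} We have $(k+1)d(w)\ge\ell(w,u)>(k+2)d$. Hence $w\to u$ is steep, and $w$ is safe because $d(w)>d$. The window stays put, so only $u\to w$ can receive a label. The weight $x(w,u)$ is still positive, as the next call requires.

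\emph{\Del{} stops.} The window moves down to $W(d-1)$, so labels only decrease. Since the test failed, every arc entering $u$ has label at most $(k+2)d$. This is (b) for the new degree $d-1$.
\end{proof}

\begin{theorem}\label{thm:engine}
The algorithm maintains Invariant~\ref{inv}. Each update of $G$ takes $O(bk^2\log\rho)$ worst-case time and makes $O(bk\log\rho)$ changes to weights.
\end{theorem}

\begin{proof}
We analyse one top-level call, taking $G$ to include the edge being inserted or deleted.

\subparagraph{Correctness.}
The invariant is preserved by Lemma~\ref{lem:step}. When a call takes a copy from $\{u,w\}$ or adds one to it, the next call restores the number of copies of that edge. So the net effect is to add or remove one copy of $\{u,v\}$ and to reverse some other copies.

\subparagraph{Recursions.}
No degree changes before the last call. By Lemma~\ref{lem:step}, the degrees of the successive vertices $u$ strictly decrease in \Ins{} and strictly increase in \Del{}. In increasing order they form a sequence of integers $0\le d_0<d_1<\dots<d_L\le\Delta$ with $d_{j+1}>(1+\frac1{k+1})d_j$. Such a sequence is at least $k$ after $k$ steps, and from then on it at least doubles every $k+1$ steps. Corollary~\ref{cor:deg}, applied at the start of the top-level call, gives $\Delta\le k(3\rho+1)$. Hence $L=O(k\log\rho)$.

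\subparagraph{Time spent.}
Keep the edges and their weights in a balanced search tree. Each vertex stores its degree and two more such trees, for its outgoing and its incoming arcs, ordered by label. With subtree sizes we find an unused label in $O(\log n)$ time: the $j$th smallest label at $u$ equals $kd(u)+j$ exactly when no unused label precedes it. So changing a weight or a label takes $O(\log n)=O(k)$ time.

The test in \Ins{} scans at most the first $k$ outgoing arcs, and the test in \Del{} reads the largest incoming label. A call that recurses assigns at most one label, and so takes $O(k)$ time. The last call assigns at most $k+1$ labels, and so takes $O(k^2)$ time.

In total, a top-level call takes $O(kL+k^2)=O(k^2\log\rho)$ time and changes $O(L+1)$ weights. An update consists of $b$ such calls.
\end{proof}

\subsection{Adaptive out-orientations}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts 1 and 3]
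Take $\gamma=1/2$, so that $r$ and $k$ are $O(\log n)$.

For part 3, let $b=1$. The weights then are an orientation of $G$, and its out-degrees are at most $3\rho+2r=O(\alpha+\log n)$ by Corollary~\ref{cor:deg}.

For part 1, let $b=k$ and orient each edge in a direction of weight at least $b/2$. Out-degrees are at most $2\Delta/b\le8\rho\le8\alpha$ by Corollary~\ref{cor:deg}. After an update we revisit only the edges whose weights changed.

In both cases Theorem~\ref{thm:engine} gives the stated time and recourse.
\end{proof}

\begin{remark}
The two balance conditions maintained in~\cite{CHH22} also follow. On an arc $u\to v$, inequality \eqref{eq:balance} gives the additive one, $d(u)\le(1+2/k)d(v)+2$. For $b=k$ it gives the multiplicative one, $d(u)\le(1+8/k)d(v)$, between updates. Indeed, if $d(u)>d(v)$ then $d(u)\ge k/2$, so $d(v)>d(u)-2d(u)/k-1\ge(1-4/k)d(u)$, and $k\ge8$.
\end{remark}

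\section{Obtaining \texorpdfstring{$(1+\eps)$}{(1+epsilon)} Approximations}

Now let $\gamma=\eps/8$ and $b=k=O(\eps^{-2}\log n)$. By Theorem~\ref{thm:engine}, an update takes $O(\eps^{-6}\log^3 n\log\rho)$ time and changes $O(\eps^{-4}\log^2 n\log\rho)$ weights.

\subsection*{Densest subgraph}

\begin{corollary}\label{cor:density}
In worst-case update time $O(\eps^{-6}\log^3 n\log\rho)$ we can maintain a number between $\rho$ and $(1+\eps)\rho$, and a set $T$ with $\rho(T)\ge\rho/(1+\eps)$ that can be listed in $O(|T|)$ time.
\end{corollary}

\begin{proof}
Assume that $G$ has an edge. Every set $S$ has $b|E(S)|\le\sum_{u\in S}d(u)\le\Delta|S|$, so $\rho\le\Delta/b$. Also $\Delta/b\le(1+\eps)\rho$ by Corollary~\ref{cor:deg}. Let $T$ be the set $T_{i+1}$ of Theorem~\ref{thm:struc}. Substituting $\Delta\ge b\rho$ and $r\le\gamma b\rho$ there gives $\rho(T)\ge\frac{1-2\gamma}{1+\gamma}\,\rho\ge\rho/(1+\eps)$.

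Keep the vertices in a search tree ordered by degree, with subtree sizes and linked leaves. Each top-level call changes one degree. After an update we read off $\Delta$ and $|T_0|,\dots,|T_r|$ in $O(r\log n)$ time. This identifies $T$, which is a suffix of the list of leaves.
\end{proof}

\subsection*{Out-degree \texorpdfstring{$(1+\eps)\alpha+2$}{(1+epsilon)alpha+2}}

Majority rounding loses a factor $2$ only on edges that are split nearly evenly. Following~\cite{CR22}, we confine the split edges to a forest and orient that forest separately. We use two known facts about forests.

\begin{fact}\label{fact:trees}
For a forest on $n$ vertices under edge insertions and deletions, the following can be done deterministically in $O(\log n)$ worst-case time per operation.
\begin{enumerate}[(i),noitemsep]
\item Store a weight for each direction of each edge, read the weights of an edge, and test connectivity. For the path from one given vertex to another, find an edge of least forward weight, or move a given amount from the forward to the backward weight of every edge~\cite{ST83,AHLT05}.
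\item Maintain an explicit orientation of out-degree at most $2$~\cite[Section 2]{CR22}.
\end{enumerate}
\end{fact}

Item (i) is the usual dynamic tree with a minimum kept for each direction. For (ii), take the heavy--light decomposition maintained by Sleator and Tarjan~\cite{ST83}, and orient light edges towards the parent and heavy edges arbitrarily. A vertex can then point only to its parent and to its heavy child.

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
We maintain a forest $F\subseteq E$ such that, between updates,
\begin{equation}\label{eq:forest}
\text{every edge in $F$ has both weights at least $1$, and every other edge has a weight at most $1$.}
\end{equation}
The weights of the edges in $F$ are held in the structure of Fact~\ref{fact:trees}(i).

\subparagraph{Maintaining the forest.}
The algorithm of Section~\ref{sec:alg} makes its decisions from the degrees, the arcs and the labels, and accesses a weight only to change it. Just before it does so, we mark the edge and, if it is in $F$, copy out its weights and remove it from $F$.

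When the $b$ top-level calls are finished, only marked edges can violate \eqref{eq:forest}. We treat in turn each marked edge $e$ whose weights are both at least $2$. If $F+e$ is a forest, we add $e$ to $F$. Otherwise $F+e$ contains a unique cycle. Choose a direction around it, and let $\mu\ge1$ be its least forward weight. Move $\mu-1$ from the forward to the backward weight of every edge of the cycle. Some edge $f$ of the cycle now has forward weight $1$, and we replace $F$ by $F+e-f$.

Each vertex of the cycle gains on one outgoing arc what it loses on another, and all weights on the cycle stay positive. So the degrees and the set of arcs are unchanged, and Invariant~\ref{inv} holds with the same labels. Moreover, $e$ now satisfies \eqref{eq:forest}, and no new violation has appeared.

\subparagraph{Out-degree.}
Orient $F$ by Fact~\ref{fact:trees}(ii), and orient every other edge in its direction of weight at least $b-1$. We have $b/(b-1)\le1+\gamma$ because $b\ge4/\gamma$. By Corollary~\ref{cor:deg}, every out-degree is at most
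\[
\frac{\Delta}{b-1}+2\le(1+\gamma)(1+6\gamma)\rho+2\le(1+8\gamma)\rho+2\le(1+\eps)\alpha+2.
\]

\subparagraph{Time spent.}
There are $O(k^2\log\rho)$ marked edges, and each causes $O(1)$ forest operations. The additional time, and hence also the recourse, is $O(k^2\log\rho\cdot\log n)=O(\eps^{-4}\log^3 n\log\alpha)$. The total update time is therefore $O(\eps^{-6}\log^3 n\log\alpha)$.
\end{proof}

\end{document}
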